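\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cl}[2]{\par\medskip\noindent\hangindent=30pt\makebox[30pt][l]{(#1)}{\sl #2}\par\medskip}

\begin{document}
\title{Extending a 3-coloring to a disk with one triangle:\\ longer cycles and no girth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a plane graph with exactly one triangle that is critical for extending $3$-colorings of its outer cycle $R$, and let $k=|R|$. Dvo\v{r}\'ak, Kr\'al' and Thomas described $G$ when $k\le6$ and there are no $4$-cycles. We allow $4$-cycles and every $k$, and prove a tight inequality for the faces of length at least five. For $k\le11$ it determines exactly which multisets of lengths these faces can have. When there are no $4$-cycles, we also show that at most $3k/2-6$ edges leave $R$, which is best possible for every $k\ge6$.
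\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and a \emph{coloring} is a proper coloring with the colors $1,2,3$. Let $G$ be a plane graph whose outer face is bounded by a cycle $R$; we always write $k$ for the length of $R$. The graph $G$ is \emph{$R$-critical} if $G\ne R$ and, for each proper subgraph $G'\supseteq R$, some coloring of $R$ extends to $G'$ but not to $G$. Whenever a coloring of $R$ fails to extend, it already fails on an $R$-critical subgraph.

Much is known when $G$ has no triangle. The critical graphs were described for $k=6$ by Gimbel and Thomassen~\cite{GT}, for $k=7$ by Aksenov, Borodin and Glebov~\cite{ABG}, for $k=8$ by Dvo\v{r}\'ak and Lidick\'y~\cite{DL8}, and for $k=9$ by Choi, Ekstein, Holub and Lidick\'y~\cite{CEHL}. For girth at least five, Thomassen~\cite{Tho} and Walls~\cite{Wal} reached $k=11$, Dvo\v{r}\'ak and Kawarabayashi~\cite{DK} reached $k=12$, and a computer enumeration~\cite{DL16} reached $k=16$. Bounds linear in $k$, with large constants, appear in~\cite{DK,DKT2,DKT4}.

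Less is known when one triangle is present. Aksenov~\cite{Aks} proved that $k\ge5$, and that for $k=5$ all inner faces except the triangle have length four. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT1} settled $k=6$ under a girth condition.

\begin{theorem}[\cite{DKT1}]\label{old}
Let $G$ be $R$-critical with $k\le 6$, and suppose that apart from $R$ and one triangle $T$ all cycles have length at least five. Then $k=6$, and $G$ consists either of $R$ and a chord, or of $R$, $T$ and three edges joining the vertices of $T$ to alternate vertices of $R$.
\end{theorem}

We remove both the girth condition and the bound on $k$. Once $4$-cycles are allowed there are infinitely many critical graphs, so we describe them by their faces, as in~\cite{Aks,GT}. An inner face is \emph{long} if its length is at least five. Let $\lambda(G)$ be the number of long faces, and let $\sigma(G)=\sum(|f|-5)$, summed over the long faces. Our main result is the following.

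\begin{theorem}\label{main}
If $G$ is $R$-critical and has exactly one triangle other than $R$, then
$$2\sigma(G)+\min\{\lambda(G),15\}\le 2k-9.$$
Equality is attained for every $k\ge6$.
\end{theorem}

For $k\le11$ the right side is smaller than $15$, and we get a complete answer.

\begin{theorem}\label{list}
Let $5\le k\le11$, and let $S$ be a multiset of integers, each at least five. There is an $R$-critical graph with exactly one triangle whose long faces have the lengths $S$ if and only if
$$\sum_{s\in S}(2s-9)\le 2k-9\qquad\text{and}\qquad\sum_{s\in S}s\equiv k+1\pmod 2.$$
\end{theorem}

For $k=5$ this gives $S=\emptyset$, as in Aksenov's theorem. For $k=6$ it gives $\{5\}$ and $\{5,5,5\}$, and Theorem~\ref{old} follows in a few lines. For $k=7$ it gives $\emptyset$, $\{6\}$, $\{5,5\}$, $\{5,5,6\}$ and $\{5,5,5,5\}$. Nothing similar holds with two triangles, since then $\lambda(G)$ is unbounded already for $k=4$; see~\cite{DLfine}.

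In the second outcome of Theorem~\ref{old}, three edges leave $R$. This too is a case of a sharp general bound.

\begin{theorem}\label{edges}
Let $G$ be $R$-critical, and suppose that apart from $R$ it has $t$ triangles and no $4$-cycle. Then
$$\sum_{v\in V(R)}(\deg v-2)\le \tfrac32k-10+4t.$$
For $t=1$ and every $k\ge6$, the value $\lfloor 3k/2\rfloor-6$ is attained.
\end{theorem}

The main tool is an inequality for induced forests in critical graphs, Lemma~\ref{forest}. We combine it with the potential method of Kostochka and Yancey~\cite{KY}. Finally, $4$-faces are removed by identifying opposite vertices, in the manner of~\cite{Aks,DKT4}.

We close with what we could not prove. We conjecture that $\min\{\lambda(G),15\}$ can be replaced by $\lambda(G)$ in Theorem~\ref{main}. By the examples in Section~\ref{examples}, this would be best possible. Theorem~\ref{main} confirms it when $k\le11$, and for every $k$ when $\lambda(G)\le15$, but it does not bound $\lambda(G)$ when $k\ge12$.

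\section{Auxiliary results}

We rely on two published theorems. The statements about $k$ in the first one are recalled in Section~2 of~\cite{DKT1}.

\begin{theorem}[Aksenov~\cite{Aks}]\label{aks}
Every planar graph with at most three triangles has a coloring. If $G$ is $R$-critical and has at most one triangle other than $R$, then $k\ge5$; if it has none, then $k\ge6$.
\end{theorem}

\begin{theorem}[Kelly and Liu~\cite{KL}]\label{kl}
A connected planar graph of girth at least five with $n$ vertices and $e$ edges can be turned into a forest by deleting at most $(2e-n+2)/7$ vertices.
\end{theorem}

Let $G$ be $R$-critical with at most one triangle other than $R$. The following facts are standard~\cite{DKT1,DL8}. Every \emph{internal} vertex, meaning a vertex not on $R$, has degree at least three. If a cycle $C$ does not bound a face, then the subgraph in the closed disk bounded by $C$ is $C$-critical. Hence, by Theorem~\ref{aks}, every cycle of length at most four bounds a face. Also $G$ is $2$-connected, because a part attached in at most one vertex could always be colored.

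We use Euler's formula in the following form. If a connected plane graph has an outer cycle of length $k$, and has $n$ vertices and $m$ edges not on that cycle, then, summing over the inner faces,
\begin{equation}\tag{E}
\sum(|f|-5)=k-5-(3m-5n),\qquad \sum(2|f|-9)=2k-9-(5m-9n).
\end{equation}

Let $\beta(G)$ be the dimension of the cycle space of $G$. If $F$ is the set of vertices of degree three in a $4$-critical graph, then the next lemma is a special case of a theorem of Stiebitz~\cite{Sti}, which Krivelevich~\cite{Kri} used to count edges. We need it for arbitrary induced forests.

\begin{lemma}\label{forest}
Let $G$ be a graph with no coloring. Let $F$ be a nonempty set of vertices that induces a forest, and suppose that $G-v$ has a coloring for every $v\in F$. Then $\beta(G)\ge\beta(G-F)+|F|+1$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+|F|$. If $F=\{y\}$, then some component of $G-y$ contains three neighbors of $y$. Otherwise we could permute the colors in each component so that no neighbor of $y$ has color $1$. Thus $\beta(G)\ge\beta(G-y)+2$.

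Now let $|F|\ge2$. It suffices to find a nonempty proper subset $F_1$ of $F$ such that $G_1=G-(F\setminus F_1)$ satisfies $\beta(G_1)\ge\beta(G-F)+|F_1|$, for then we can apply induction to $G$ and $F\setminus F_1$.

Let $y\in F$ have at most one neighbor in $F$. As $\deg y\ge3$, it has two neighbors $u,v\notin F$. If they lie in the same component of $G-F$, take $F_1=\{y\}$. Otherwise form $G'$ by identifying $u$ with $v$ and removing duplicate edges. Then $G'$ has no coloring, $G'-F$ has one, and $\beta(G'-F)=\beta(G-F)$. Choose a minimal set $F_1\subseteq F$ such that $G_1'=G'-(F\setminus F_1)$ has no coloring. By induction,
$$\beta(G_1')\ge\beta(G-F)+|F_1|+1.$$
The identification raises $\beta$ by at most one, so $F_1$ is as required unless $F_1=F$. In that case a duplicate edge at $y$ was removed. So $\beta(G)\ge\beta(G'_1)$, and the lemma holds.
\end{proof}

A \emph{canvas} is a plane graph $H$ with no $4$-cycle, together with lists $L(v)\subseteq\{1,2,3\}$, such that every vertex with $|L(v)|<3$ is incident with the outer face. Such vertices are called \emph{short}. Colorings of a canvas must respect the lists. An \emph{obstruction} is a canvas that has no coloring, but gains one when any vertex or edge is deleted or any list is enlarged. Every canvas with no coloring can be reduced to an obstruction by these operations. An obstruction is connected and satisfies $\deg v\ge|L(v)|$ for all $v$.

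Let $n(H)$, $e(H)$ and $t(H)$ count the vertices, edges and triangles of $H$. Put
\begin{gather*}
b(H)=\sum_v(3-|L(v)|),\qquad m(H)=e(H)+b(H),\\
\delta(H)=3m(H)-5n(H),\qquad p(H)=5m(H)-9n(H)+2t(H).
\end{gather*}
For $X\subseteq V(H)$, the symbols $m(X)$, $t(X)$, $\delta(X)$ and $p(X)$ refer to the canvas induced on $X$.

\begin{lemma}\label{count}
Let $H$ be an obstruction with $b(H)>0$.
\begin{itemize}
\item[(a)] Let $W\subseteq V(H)$ be such that every component of $H[W]$ has a short vertex, and let $F\subseteq V(H)\setminus W$ be nonempty and induce a forest. Then $m(H)-m(W)\ge n(H)-|W|+|F|+1$.
\item[(b)] $3\delta(H)\ge2b(H)+5-2t(H)$.
\end{itemize}
Moreover, every obstruction $H$ with $t(H)\le1$ has $b(H)\ge2$ and $\delta(H)\ge3$.
\end{lemma}

\begin{proof}
Add a triangle $c_1c_2c_3$, and join $v$ to $c_i$ whenever $i\notin L(v)$. The resulting graph $G$ satisfies the hypothesis of Lemma~\ref{forest}, and $\beta(G)=m(H)-n(H)+1$. The triangle together with $W$ induces a connected subgraph of $G-F$, so $\beta(G-F)\ge m(W)-|W|+1$. This gives (a).

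The triangles of $H$ are edge-disjoint. Subdivide one edge of each of them twice, and apply Theorem~\ref{kl}. It follows that $H$ has an induced forest missing at most $(2e(H)-n(H)+2+2t(H))/7$ vertices. Now (b) follows from (a) with $W=\emptyset$.

If $t(H)\le1$, then the underlying graph has a coloring by Theorem~\ref{aks}. When $b(H)\le1$, a permutation of its colors respects the lists. So $b(H)\ge2$, and (b) gives $\delta(H)\ge3$.
\end{proof}

\begin{lemma}\label{pieces}
Let $G$ be $R$-critical with no $4$-cycle other than possibly $R$, and suppose that $G-V(R)$ has a coloring. Then $G$ is connected, and its internal vertices can be partitioned into the vertex-sets of obstructions $J_1,\dots,J_r$ whose graphs are subgraphs of $G$. Each $J_i$ has $b(J_i)>0$, and can be assigned $b(J_i)$ edges of $G$ joining it to $R\cup J_1\cup\dots\cup J_{i-1}$.
\end{lemma}

\begin{proof}
Start with $X=V(R)$, and suppose that $G[X]$ is connected and $X\ne V(G)$. By criticality, some coloring of $G[X]$ does not extend to $G$. Give each vertex of $G-X$ the list of colors that do not appear on its neighbors in $X$. This is a canvas with no coloring, so it reduces to an obstruction $J$. We have $b(J)>0$ because $G-V(R)$ has a coloring. For each color missing from a list of $J$, assign to $J$ one edge that is responsible for it. Add $V(J)$ to $X$ and repeat.
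\end{proof}

In this setting let $m$ and $n$ count the edges and vertices of $G$ not on $R$. Let $m_0$ count the edges that belong neither to $R$ nor to any $J_i$ and are not assigned. Then $m=m_0+\sum m(J_i)$ and $m_0+r\ge1$.

\begin{proof}[Proof of the inequality in Theorem~\ref{edges}]
Let $\eta$ denote its left side. If $G-V(R)$ has no coloring, then $\eta=0$ by criticality and $t\ge4$ by Theorem~\ref{aks}, so the inequality holds. Otherwise apply Lemma~\ref{pieces}. We have $\eta\le2m_0+\sum b(J_i)$, and so Lemma~\ref{count}(b) gives
$$3(3m-5n)-2\eta\ge5m_0+\sum\bigl(3\delta(J_i)-2b(J_i)\bigr)\ge5-2t.$$
By (E), $3m-5n\le k-5+2t$. Hence $2\eta\le3k-20+8t$.
\end{proof}

\section{Graphs with no 4-cycle}

The next statement is the core of the paper.

\begin{theorem}\label{core}
Every obstruction $H$ with $t(H)\le1$ and $\delta(H)\le8$ satisfies $p(H)\ge5$.
\end{theorem}

\begin{proof}
Let $H$ be a counterexample with the fewest vertices, so that $p(H)\le4$. A set $X\subseteq V(H)$ is \emph{anchored} if every component of $H[X]$ has a vertex incident with the outer face of $H$.

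\cl{1}{Let $X$ be a nonempty anchored proper subset of $V(H)$. Then $\delta(H)\ge\delta(X)+3$ and $p(X)<0$. If $\delta(X)\ge0$, then $p(H)\ge p(X)+5$.}

To prove (1), color $H[X]$, and remove from the list of each remaining vertex the colors of its neighbors in $X$. As $X$ is anchored, this makes $H-X$ a canvas with no coloring. It reduces to an obstruction $J_1$, and $m(X\cup V(J_1))\ge m(X)+m(J_1)$. Since $J_1$ is connected and has a short vertex, $X\cup V(J_1)$ is anchored.

By repeating this step we partition $V(H)\setminus X$ into obstructions $J_1,\dots,J_r$ with $\delta(H)\ge\delta(X)+\sum\delta(J_i)$ and $p(H)\ge p(X)+\sum p(J_i)$. Each $\delta(J_i)$ is at least three. If $\delta(X)\ge0$, then each is also at most eight, so $p(J_i)\ge5$ by minimality. Finally,
$$5\delta(X)=3p(X)+2|X|-6t(X).$$
So $p(X)\ge0$ would imply $\delta(X)\ge0$, and hence $p(H)\ge5$. This proves (1).

\cl{2}{There is no obstruction $J$ whose vertex-set $X$ is an anchored proper subset of $V(H)$ and which satisfies $m(J)\le m(X)+1$ and $t(J)\le t(X)$.}

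Indeed, (1) would give $\delta(J)\le\delta(X)+3\le8$. Then $p(J)\ge5$ by minimality, and so $p(X)\ge0$, contrary to (1).

\cl{3}{Every list has at least two colors, and $H$ is $2$-connected.}

If $|L(v)|\le1$, then $p(\{v\})>0$. So $V(H)=\{v\}$ by (1), the list is empty, and $p(H)=6$, a contradiction. Thus $H$ has minimum degree at least two.

Suppose that $H$ is the union of two connected proper subgraphs $H_1,H_2$ that share only a vertex $v$. The sets of colors that $v$ takes in colorings of $H_1$ and of $H_2$ are nonempty and disjoint. Hence both subgraphs have a short vertex, which implies that $v$ is incident with the outer face. One of the two sets, say the first, consists of a single color. Remove this color from $L(v)$ and reduce $H_1$ to an obstruction. That obstruction contains $v$, and contradicts (2). This proves (3).

\cl{4}{If the open disk bounded by a cycle $C$ contains a vertex or an edge, then $|C|\ge8$, or $|C|\ge6$ and the disk contains a triangular face.}

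Let the open disk contain $n'$ vertices and $m'$ edges. Then $3m'-5n'\ge3$. This is clear if $n'=0$, and otherwise follows from (1) applied to the set of all other vertices. Now (4) follows from (E). In particular, if $H$ has a triangle, then it bounds an inner face.

For a set $Z$ of faces, let $\partial Z$ be the set of edges with exactly one side in $Z$.

\cl{5}{If $Z$ consists of long faces and some edge has both sides in $Z$, then $|\partial Z|\ge8$.}

We may assume that $Z$ is connected in the dual graph. Its outer boundary is then a cycle $C$ to which (4) applies. If $|C|\le7$, then $|C|\ge6$ and $C$ encloses the triangular face. That face lies in a hole of $Z$, which contributes at least three more edges to $\partial Z$. This proves (5).

Call a vertex $v$ \emph{tight} if $\deg v=|L(v)|$.

\cl{6}{Every induced cycle $C$ of tight vertices bounds an inner face, and its length is odd and different from five.}

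If $H=C$, then $p(H)=|C|+2t(H)\ge5$, so $H\ne C$. Each vertex of $C$ either is short or has one neighbor outside $V(C)$. So a coloring of $H-V(C)$ leaves it exactly two available colors. Such colorings exist and none extends. Therefore $C$ is odd, and in every such coloring all vertices of $C$ are denied the same color.

Suppose that there are vertices inside $C$. They have full lists, so we may permute their colors. Some vertex of $C$ has a neighbor inside. Since $b(H)>0$, some other vertex of $C$ is short or has a neighbor outside. A suitable permutation denies these two vertices different colors, a contradiction. So $C$ bounds an inner face.

Now let $C=v_1\dots v_5$. Suppose first that the list of some $v_i$ misses a color. A vertex $x\notin V(C)$ with a neighbor in $C$ then has this color in every coloring of $H-V(C)$. Remove the color from $L(x)$. This makes $H-V(C)$ a canvas, because $v_i$ is incident with the outer face, and it reduces to an obstruction $J$. As $b(J)\ge2$, some vertex of $J$ is short in $H$. So $V(J)$ is anchored, contrary to (2).

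Thus each $v_i$ has a neighbor $x_i\notin V(C)$, with indices modulo five. Following~\cite{DKT1}, we try to add an edge. Suppose that $x_{i-1}$ and $x_{i+1}$ are at distance at least four in $H-V(C)$. Delete $V(C)$, and join these two vertices by an edge drawn along $x_{i-1}v_{i-1}v_iv_{i+1}x_{i+1}$. This gives a canvas with no coloring and no new triangle. It reduces to an obstruction $J$ that uses the new edge. Every component of $J$ minus that edge has a short vertex; for a single component this holds as $b(J)>0$, and for two components we could otherwise color $J$ by permuting colors. So $V(J)$ is anchored, again contrary to (2).

Hence for every $i$ the path $x_{i-1}v_{i-1}v_iv_{i+1}x_{i+1}$ lies in a cycle $C_i$ of length at most seven that avoids $v_{i+2}$ and $v_{i+3}$. Let $Z_i$ be the set of faces on the side of $C_i$ that does not contain the face bounded by $C$. Both sides of the edge $v_ix_i$ are in $Z_i$, while neither side of $v_jx_j$ is in $Z_i$ for $j=i\pm2$. By (5), $H$ has a triangular face, and $C_i$ separates it from the outer face.

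At least three of the five sets $Z_i$ contain the same one of these two faces, and two of those have indices $i$ and $j=i\pm2$. Then (5) applies to both $Z_i\setminus Z_j$ and $Z_j\setminus Z_i$. We obtain
$$16\le|\partial(Z_i\setminus Z_j)|+|\partial(Z_j\setminus Z_i)|\le|\partial Z_i|+|\partial Z_j|\le14.$$
This proves (6).

\medskip
Let $Q$ be the outer cycle of $H$. If $Q$ is a triangle of short vertices, then $H=Q$ by (4). If $Q$ has five consecutive short vertices, then they form a set $X$ with $p(X)\ge0$, so $H$ is a $5$-cycle by (1). In both cases $p(H)=5$, a contradiction.

So $Q$ splits into \emph{runs}, the maximal paths of short vertices, and \emph{gaps}, the paths between them. Each run has at most four vertices. A gap is a \emph{link} if none of its vertices is tight and each run next to it has a vertex that is not tight.

\cl{7}{Let $A\subseteq V(Q)$ satisfy $(|A|,m(A))\in\{(5,8),(10,17)\}$, and let $\psi$ color some vertices of $A$. Let $H'$ be the canvas $H-A$ in which every vertex loses the colors that $\psi$ gives to its neighbors. If every coloring of $H'$ extends to $H$, then $m(H')=m(H)-m(A)$.}

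Otherwise $m(H')\le m(H)-m(A)-1$. Note that $p(A)\ge-5$ and $\delta(A)\ge-1$. The canvas $H'$ has no coloring, so it reduces to an obstruction $J$. The set $X=A\cup V(J)$ is anchored, and $m(X)\ge m(A)+m(J)$. If $X=V(H)$, then even $m(H)\ge m(A)+m(J)+1$. Using (1) when $X\ne V(H)$, we get $\delta(H)\ge\delta(A)+\delta(J)+3$ in both cases. Hence $p(J)\ge5$ by minimality. Now $p(X)\ge0$ if $X\ne V(H)$, and $p(H)\ge5$ if $X=V(H)$. Both are impossible, and (7) follows.

\cl{8}{Let a gap with $g$ vertices lie between two distinct runs with $j$ and $j'$ vertices. If $g=1$, then $j+j'\le4$. If $g\le2$ and $j+j'=4g$, then the gap is a link.}

Suppose that the gap is a single vertex $x$ and $j+j'\ge5$. Take subpaths of the two runs that end at neighbors of $x$ and together have five vertices. By (1) their vertex-set $A$ spans no further edge, so $m(A)=8$. Any two lists intersect, and hence we can color $A$ so that the two neighbors of $x$ get the same color. Then $x$ loses at most one color for these two edges, contrary to (7).

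Now let $g\le2$ and $j+j'=4g$. Let $P$ be the path formed by the gap and the two runs. It misses another gap, so by (1) it is induced, and $(|V(P)|,m(V(P)))=(5g,9g-1)$.

Suppose that a vertex $x$ of the gap is tight. Color $P-x$ so that the two neighbors of $x$ get the same color. Whatever the color of its third neighbor, $x$ can be colored last. That neighbor loses no color for its edge to $x$, contrary to (7) with $A=V(P)$.

Suppose next that one of the two runs, $P_1$, consists of tight vertices. Let $A$ be the first five vertices of $P$, starting from the end in $P_1$. Let $x\in A$ be the vertex following $P_1$, and let $u$ be its neighbor in $P_1$. Give $x$ the color missing from $L(u)$, and extend this to $A\setminus V(P_1)$. Once $H-A$ is colored, we can color $P_1$ greedily, finishing with $u$. The edge of $Q$ that leaves $P_1$ at its other end costs no color, again contrary to (7). This proves (8).

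\medskip
Write $n,m,b,t,\delta$ for the parameters of $H$, and let $\sigma=\sigma(H)$. Let $\gamma$ be the total number of vertices in gaps, $s$ the number of links, and $c$ the number of induced cycles of tight vertices. By (6), $c\le t+\sigma/2$.

\cl{9}{$\delta\ge b+s+1-c$.}

Let $U$ be the set of vertices that are not tight. Let $W$ consist of the vertices of all links and of all runs that meet $U$. Such a run with $j$ vertices contributes $2j-1$ to $m(W)$ and contains a vertex of $U$. A link with $g$ vertices contributes $g+1$ edges and contains $g$ vertices of $U$. Hence
$$m(W)-2|W|+|U\cap W|\ge s.$$

If $W=V(H)$, then every vertex of a gap is incident with at least two chords of $Q$. So $m\ge n+\gamma+b=2n$, and $p(H)\ge n\ge5$. Thus $W\ne V(H)$.

Take the tight vertices outside $W$, and delete one from each induced cycle among them. If nothing remains, take instead any one vertex outside $W$. We get a nonempty induced forest with at least $n-|W|-|U\setminus W|-c$ vertices. By Lemma~\ref{count}(a),
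$$m-2n\ge s-|U|-c+1.$$
Since $|U|\le\sum_v(\deg v-|L(v)|)=2m-3n-b$, claim (9) follows.

\medskip
We can now finish the proof. Put $K=2b-\gamma$ and $D=b-\gamma-s$. As $|Q|=b+\gamma$, formula (E) gives $K=\delta+5-2t+\sigma$. By (9),
$$K\le13-2t+\sigma\qquad\text{and}\qquad D\ge6-3t+\sigma/2.$$

There are at least two runs. Otherwise $D\ge3$ forces $b=4$ and $\gamma=1$. Then $p(V(Q))\ge0$, so $H=Q$ by (1), and the gap vertex has degree two, which is impossible.

Give each gap the \emph{value} $7g-2(j+j')$, in the notation of (8), and add $10$ if it is a link. The values add up to $7\gamma+10s-4b=3K-10D$. By (8), a gap that is not a link has value at least one if $g=1$, and at least zero if $g=2$. All other gaps have value at least five. In particular $K\ge10D/3$.

As $D$ is an integer, the two displayed inequalities leave only $t=1$, $\sigma=0$, $D=3$ and $K\in\{10,11\}$. The values then add up to at most three. So there are no links, every gap has at most two vertices, $b=K-3$ and $\gamma=K-6$.

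If every run had at most three vertices, then every gap would have value at least $g$, and the sum would be at least $\gamma\ge4$. So some run has four vertices. Its vertex-set $X$ satisfies $\delta(X)\ge1$ and $p(X)\ge-1$, whence $p(H)=4$ by (1). Thus $5\delta=6+2n$, so $\delta$ is even. It follows that $K=11$, $b=8$ and $\gamma=5$.

By (8), both gaps next to this run have two vertices. So there is exactly one more gap. It has one vertex, and lies between two runs that together have four vertices. By (8) it is a link, a contradiction.
\end{proof}

\section{Graphs with one triangle}

For a set $Z$ of inner faces, define $\sigma(Z)$ and $\lambda(Z)$ using the long faces in $Z$, and put $\|Z\|=2\sigma(Z)+\min\{\lambda(Z),15\}$. This function is subadditive. We write $\|G\|$ for its value on the set of all inner faces. A single face of length $\ell$ has value $w(\ell)=\max\{2\ell-9,0\}$, and $w$ is convex. For the induction we add the triangle-free case to the inequality of Theorem~\ref{main}.

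\begin{theorem}\label{both}
Let $G$ be $R$-critical with $t\le1$ triangles other than $R$. Then $\|G\|\le w(k-2+2t)$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with the fewest edges. By Theorem~\ref{aks}, $k\ge5$. Minimality and the facts in Section~2 give the following.

\cl{10}{Let $C\ne R$ be a cycle, and let $Z$ be the set of faces inside it. Then $\|Z\|\le w(|C|)$. If $C$ does not bound a face and $Z$ contains no triangle, then $|C|\ge6$ and $\|Z\|\le w(|C|-2)$.}

\cl{11}{The cycle $R$ has no chord, and no internal vertex has two neighbors on $R$.}

A chord splits $R$ into cycles of lengths $\ell_1,\ell_2$ with $\ell_1+\ell_2=k+2$, and $\|G\|\le w(\ell_1)+w(\ell_2)$. By convexity this is at most $w(k-1)$. If $t=0$, then $\ell_1,\ell_2\ge4$, and it is at most $w(k-2)$.

An internal vertex with two neighbors on $R$ gives two cycles with $\ell_1+\ell_2=k+4$. One of them, say the second, does not bound a face. If it encloses no triangle, then $\|G\|\le w(\ell_1)+w(\ell_2-2)$, and we finish as for a chord. Otherwise $t=1$ and $\ell_1,\ell_2\ge4$, so $\|G\|\le w(\ell_1)+w(\ell_2)\le w(k)$. This proves (11).

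\cl{12}{The graph $G$ has a face of length four.}

Otherwise $G$ has no $4$-cycle, and we apply Lemma~\ref{pieces}, with $m,n,m_0$ as defined after it. By (E), $\sigma(G)=k-5+2t-(3m-5n)$. If $3m-5n\ge9$, then $\|G\|\le2\sigma(G)+15\le2k-13+4t$.

If $3m-5n\le8$, then $\delta(J_i)\le8$ for every $i$, since all $\delta(J_i)$ are positive. By Theorem~\ref{core},
$$5m-9n+2t\ge5m_0+\sum p(J_i)\ge5.$$
The second formula in (E) now gives $2\sigma(G)+\lambda(G)\le2k-14+5t$. In both cases $\|G\|\le2k-13+4t\le w(k-2+2t)$, which proves (12).

\medskip
Let $f=v_1v_2v_3v_4$ be a $4$-face. By (11), no two opposite vertices of $f$ both lie on $R$. Opposite vertices are not adjacent, since $t\le1$. They have no third common neighbor, since then some $4$-cycle would not bound a face.

\cl{13}{We may assume that no path of length three joins $v_1$ to $v_3$ and avoids $v_2$ and $v_4$.}

Suppose that both pairs of opposite vertices are joined by such paths. By planarity the two paths meet, so we may write them as $v_1zav_3$ and $v_2za'v_4$. The cycles $v_1v_2z$, $v_2zav_3$ and $v_1za'v_4$ bound inner faces. Together with $f$ these faces surround $v_1$ and $v_2$, which are therefore internal and of degree three. In any coloring of $G-\{v_1,v_2\}$ the vertices $v_3$ and $v_4$ have different colors, and so the coloring extends to $G$. This contradicts criticality and proves (13).

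\medskip
Form $G'$ by identifying $v_1$ and $v_3$ across $f$ into a vertex $v$, and merging the two pairs of parallel edges. The outer cycle of $G'$ is still $R$, and by (13) no new triangle arises. Every coloring of $G'$ gives one of $G$, so $G'$ has an $R$-critical subgraph $G''$. By minimality, the theorem holds for $G''$.

Each inner face of $G$ other than $f$ corresponds to a face of $G'$, and hence lies in an inner face $h$ of $G''$. Let $Z_h$ be the set of those lying in $h$.

\cl{14}{We have $\|Z_h\|\le w(|h|)$ for every $h$, with at most one exception. An exception can occur only if $t=1$ and $G''$ has no triangle, and it satisfies $\|Z_h\|\le w(|h|+2)$.}

Let $C$ be the cycle bounding $h$. If $C$ comes from a cycle of $G$ of the same length, we apply (10). Otherwise $C$ passes through $v$ along one edge coming from $v_1$ and one coming from $v_3$, and neither of these is $vv_2$ or $vv_4$. Then one of the latter two edges, say $vv_2$, is drawn in $h$.

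If $v_2\in V(C)$, then this edge splits $C$ into two cycles that come from cycles of $G$. As in (11), $\|Z_h\|\le w(|h|-1)$.

If $v_2\notin V(C)$, replace $v$ in $C$ by the path $v_1v_2v_3$. We get a cycle of $G$ of length $|h|+2$ that encloses $Z_h$. It does not bound a face, because $v_2$ is internal and has a third edge. By (10), $\|Z_h\|\le w(|h|)$ unless $Z_h$ contains the triangle of $G$. In that case $\|Z_h\|\le w(|h|+2)$, and $G''$ has no triangle. This proves (14).

\medskip
We add up the bounds in (14). If $\lambda(G'')\le15$, we use subadditivity and $\sum_h w(|h|)=\|G''\|$. If $\lambda(G'')>15$, we use that $\|Z\|\le w(\ell)$ implies $\sigma(Z)\le\max\{\ell-5,0\}$. Either way, $\|G\|\le\|G''\|$ when there is no exceptional face, and $\|G\|\le\|G''\|+4$ when there is one.

In the first case $\|G\|\le w(k-2+2t)$. In the second case $t=1$, $k\ge6$ and $\|G''\|\le w(k-2)$. For $k\ge7$ this gives $\|G\|\le w(k)$. For $k=6$ all inner faces of $G''$ have length four, and (14) gives $\|G\|\le w(6)$ directly. So $G$ is not a counterexample.
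\end{proof}

This proves the inequality of Theorem~\ref{main}. For $k\le11$ it forces $\lambda(G)<15$, and so it is the first condition of Theorem~\ref{list}. The second condition holds because the triangle bounds a face and the face lengths have an even sum.

Theorem~\ref{old} can be recovered as follows. Under its hypothesis there is no inner $4$-face. So by Theorems~\ref{aks} and~\ref{both} and parity, $k=6$, and the inner faces are $T$ and either one or three $5$-faces. With two inner faces, $G$ consists of $R$ and a chord. With four, Euler's formula shows that $G$ has three internal vertices and six edges not on $R$. These vertices have degree at least three. Hence they form $T$, and each has one edge to $R$.

\section{Examples}\label{examples}

It remains to construct the graphs promised in Theorems~\ref{main}, \ref{list} and~\ref{edges}.

For $i\ge0$, take a triangle $C_0$ and $5$-cycles $C_1,\dots,C_i$, all disjoint and each bounding a face. Join $C_{j-1}$ to $C_j$ by an edge for $j=1,\dots,i$, so that two such edges never end in equal or adjacent vertices of one cycle. Attach a pendant edge in the outer face to every vertex of degree two. Two consecutive pendant edges are separated by a path with one or three edges. In the first case join their free ends by a new path of length two, and in the second case identify their free ends.

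The result $G_{i,0}$ has an outer cycle $R$ of length $2i+6$, one triangle, no $4$-cycle, and $4i+3$ long faces, all of length five. The graph $G_{0,0}$ is the second graph of Theorem~\ref{old}.

Give color $3$ to all vertices of $R$ that have an internal neighbor. In an extension, for $j=0,\dots,i-1$ in turn, the vertex of $C_j$ adjacent to $C_{j+1}$ is forced to have color $3$. Then the odd cycle $C_i$ cannot be colored. The internal vertices have degree three and induce a connected graph, so after deleting any edge not on $R$ we can color greedily. Hence $G_{i,0}$ is $R$-critical.

Suppose that a vertex $r$ of $R$ has exactly one internal neighbor, and that its two neighbors on $R$ have different colors. Join those two neighbors by a new path of length three in the outer face, and color that path. Then $r$ becomes an internal vertex of degree three whose color is forced. The new graph is critical for the same reason as before. It has one more $5$-face, and $k$ grows by one.

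In $G_{i,0}$ choose a vertex $r$ of $R$ that is adjacent to $C_i$ and whose neighbors $r',r''$ on $R$ have degree two. Color $r'$ and $r''$ by $1$ and $2$, and apply the operation to $r$, coloring the new path $1,2,1,2$. We can then apply it to $r'$ and to $r''$. Let $G_{i,j}$ be the graph obtained after $j\le3$ steps. It has $k=6+2i+j$, and $3+4i+j$ long faces. At least three of them have an edge on $R$, and all of them do if $i=0$ and $j\le1$.

The graphs $G_{i,0}$ and $G_{i,1}$ have $3i+3$ and $3i+4$ edges leaving $R$, respectively. This completes the proof of Theorem~\ref{edges}. Also, $G_{i,0}$ satisfies $2\sigma+\lambda=2k-9$, so the conjecture in the introduction would be tight.

Two more operations preserve criticality and the number of triangles.
\begin{itemize}
\item[(A)] Subdivide an edge of $R$ that is incident with a long face. This lengthens both that face and $R$ by one.
\item[(B)] For an edge $uv$ of $R$ not in the triangle, join $u$ to $v$ by a new path of length three in the outer face. This adds a $4$-face and increases $k$ by two.
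\end{itemize}
In both cases every coloring of the old outer cycle extends to the new vertices, so the old edges not on $R$ remain necessary. In (B) the chord $uv$ is necessary too. Indeed, contracting $uv$ in the old graph leaves at most two triangles, so by Theorem~\ref{aks} the old graph minus $uv$ has a coloring in which $u$ and $v$ agree.

Applying (A) to $G_{0,0}$ exactly $k-6$ times gives equality in Theorem~\ref{main}, which completes its proof.

\begin{proof}[Proof of Theorem~\ref{list}]
Only sufficiency remains. By (B), it is enough to realize $S$ with an outer cycle of some length $k'\le k$ that has the same parity as $k$.

For $S=\emptyset$, take a $5$-cycle with a chord. For $S=\{s\}$, take a cycle of length $s+1$ with a chord that cuts off a triangle. For $S=\{s_1,s_2\}$, take a cycle of length $s_1+s_2-3$, and join one internal vertex to three vertices that divide it into paths of lengths $1$, $s_1-2$ and $s_2-2$. In each case the two conditions of the theorem show that the length of the cycle is a suitable $k'$.

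Now let $|S|=3+4i+j$ with $i\ge0$ and $0\le j\le3$. Put $\sigma=\sum_{s\in S}(s-5)$ and $u=k-\sigma-6-2i$. The two conditions say that $2u\ge j$ and $u\equiv j\pmod2$, so $u\ge j$. Thus $k'=6+2i+j+\sigma$ is suitable, and $\sigma\le5-2i-j$.

If $i=0$ and $j\le1$, then all long faces of $G_{i,j}$ have an edge on $R$. Otherwise $\sigma\le3$, and three long faces have such an edge. In either case $\sigma$ applications of (A) turn $G_{i,j}$ into a graph that realizes $S$ with an outer cycle of length $k'$.
\end{proof}

\end{document}
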